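\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\cc{\mathbb C}\def\zz{\mathbb Z}\def\qq{\mathbb Q}\def\rr{\mathbb R}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Cc{\mathcal C}
\def\Ec{\mathcal E}\def\Mc{\mathcal M}\def\gg{\mathfrak g}
\def\Kt{K^{\mathrm{top}}}\def\Ka{K^{\mathrm{alg}}}\def\Kr{K^{\mathrm{rel}}}
\def\ch{\mathrm{ch}}\def\cht{\mathrm{ch}^{\mathrm{top}}}\def\chr{\mathrm{ch}^{\mathrm{rel}}}
\def\Tr{\operatorname{Tr}}\def\Dt{\operatorname{Dt}}\def\Ind{\operatorname{Ind}}
\def\sgn{\operatorname{sgn}}\def\End{\operatorname{End}}\def\ev{\mathrm{ev}}
\def\cinf{C^\infty}\def\hotimes{\mathbin{\hat\otimes}}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}
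\newcommand{\Proof}{\noindent{\it Proof:} }

\begin{document}

\begin{center}
{\large\bf ALGEBRAIC $K$-THEORY, BRS COHOMOLOGY,\\[1mm]
AND THE MULTIPLICATIVE CHARACTER}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perrot attached secondary characteristic classes to a gauge-equivariant Dirac operator on a closed manifold $M$, and computed them by a BRS cocycle. His theorem concerns the topologically trivial part of the algebraic $K$-theory of $\cinf(M)$. We extend it to the whole algebraic $K$-theory. The new formula involves the $\hat A$-genus and a full series of BRS cocycles, and detects all of them. To measure the extension, we determine the image of $K_m(\cinf(M))$ in topological $K$-theory for every $m\ge1$. We also relate these classes to the Connes-Karoubi multiplicative character, and prove an index theorem for the latter on all $K$-theory classes and in every dimension. In odd dimensions this settles a conjecture of Bunke.
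\end{abstract}

\section{Introduction}

This paper deals with the pairings between Dirac operators and higher algebraic $K$-theory. Let $M$ be a closed spin manifold of dimension $p$, and $\Ac=\cinf(M)$. Let $\Ec$ be the Dirac spectral triple twisted by a hermitian bundle $E$, and $\gg$ the complexified Lie algebra of the gauge group. Perrot's theory of Hopf-equivariant spectral triples culminates in an index theorem \cite[Theorem 6.6]{P1}. For $m,k\ge1$ with $m+k=p+1$, it identifies the secondary characteristic class of $\Ec$ with the map
\begin{equation}\label{old}
\Ka_m(\Ac)\to H^k(\gg)\ ,\qquad x\mapsto \mathrm{const}\int_M\ch^-(x)\wedge Q^{k-1,k}\ .
\end{equation}
Here $Q^{n,k}$ is the covariant BRS cochain of form degree $n$ and ghost number $k$. As in \cite{P1}, $\Ka_m(\Ac)$ denotes the {\it kernel} of the map from the algebraic $K$-group $K_m(\Ac)$ to the topological one.

The restriction to this kernel persists in later work on the other secondary invariant of $\Ec$, the multiplicative character $K_{p+1}(\Ac)\to\cc/\zz$ of Connes and Karoubi \cite{CK}. Kaad \cite{Kd} evaluates it on symbols of exponentials. Bunke \cite{Bu} proves an index theorem for it on $\Ka_{p+1}(\Ac)$ when $p$ is odd, and conjectures that his formula holds on $K_{p+1}(\Ac)$. (The Riemann-Roch theorem of \cite{P2} concerns multiplicative rather than algebraic $K$-theory.) Our aim is to remove the restriction from the theorems of Perrot and Bunke.\\

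The paper runs as follows. In section \ref{ssec} we take a $(p+1)$-summable Fredholm module $\Ec$ over a tensor product $\Ac\hotimes\Bc$ of Fr\'echet algebras, and let $\gg$ be the Lie algebra of $\Bc$. From Connes' character, the Hood-Jones product \cite{HJ} and the Loday-Quillen map \cite{LQ} we obtain a canonical pairing
\begin{equation}\label{new}
\langle\,\cdot\,,\Ec\rangle:K_m(\Ac)\to H^k(\gg)\ ,\qquad m+k=p+1\ .
\end{equation}
It needs no heat expansion and no first order condition. On commuting elements of $\gg$ it is a logarithm of the multiplicative character. The relation between the two kinds of invariants was left open in \cite[Remark 5.7]{P1}. A non-canonical extension to $K_m(\Ac)$ is indicated, but not computed, in \cite[Remark 5.8]{P1}.\\

Section \ref{ssmooth} determines what lies outside the kernel. For any closed manifold and any $m\ge1$ we prove (theorem \ref{tK})
\begin{equation}\label{quot}
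K_m(\Ac)/\Ka_m(\Ac)\cong\{\xi\in K^{-m}(M)\ |\ \ch(\xi)\text{ vanishes in degrees }<m\}\ .
\end{equation}
Karoubi \cite[Appendix 4]{K1} bounded the rank of this group from below by the $m$-th Betti number, for $m$ odd, and for $m=p$ on an oriented manifold. Bunke \cite[\S1]{Bu} asked whether the group can be non-zero for $m>p$. By (\ref{quot}) it is then the full torsion subgroup of $K^{-m}(M)$. For rings of continuous functions, comparison results in a related spirit have been obtained by Aoki \cite{Ao} in motivic cohomology.\\

In section \ref{sBRS} we compute (\ref{new}) for the Dirac operator. Theorem \ref{tBRS} states that, for {\it every} $x\in K_m(\Ac)$,
\begin{equation}\label{main}
\langle x,\Ec\rangle=\kappa_p\sum_{j\ge0}(-1)^j\int_M\hat A(M)\wedge\ch^-(x)\wedge Q^{k-1-2j,k}\ ,
\end{equation}
where $\kappa_p=\pm(2\pi i)^{-\lceil p/2\rceil}$. On $\Ka_m(\Ac)$ the $\hat A$-genus and the terms $j>0$ drop out, and we recover (\ref{old}) up to normalization. In general they do contribute, and by (\ref{quot}) the pairing detects each of the cocycles $Q^{k-1-2j,k}$ on the homology of $\gg$.\\

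Section \ref{smult} treats the multiplicative character $\delta_\Ec$. We characterize a regulator $\sigma:K_{p+1}(\Ac)\to K^{-p-2}(M;\cc/\zz)$ and prove, for $p$ of either parity,
\begin{equation}
\delta_\Ec(z)=\langle\sigma(z),[\Ec]\rangle\qquad\forall z\in K_{p+1}(\Ac)
\end{equation}
(theorem \ref{tmult}). Bunke's conjecture follows (corollary \ref{cB}).\\

In the language of \cite{P1}, the only Hopf algebras considered here are enveloping algebras. We identify (\ref{new}) with the heat-kernel classes of \cite{P1} only for Dirac operators, through formula (\ref{old}). Fr\'echet algebras are complex, unital and locally multiplicatively convex, and their cyclic homology is the continuous one. A non-unital homomorphism $\Cc\to\Cc'$ acts on all our invariants through its unital extension to $\Cc\oplus\cc$. Lie algebra homology is algebraic, so that $H^k(\gg)$ is the dual of $H_k(\gg)$. Signs written $\pm$ depend only on degrees and conventions.

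\section{Secondary characteristic classes}\label{ssec}

In this section we define the pairing (\ref{new}) and compare it with the multiplicative character. We begin with the standard material that will be used throughout.

For a Fr\'echet algebra $\Cc$, the relative, algebraic and topological $K$-theories form a natural fibre sequence of spectra, and $\Kt$ is invariant under smooth homotopies. For $n\ge1$ there is a natural commutative diagram with exact rows (\cite{CK,K1,K2}; see \cite[\S3]{DT} for a review)
\begin{equation}\label{diag}
\begin{CD}
\Kt_{n+1}(\Cc)@>{\iota}>>\Kr_n(\Cc)@>{\partial}>>K_n(\Cc)@>{c}>>\Kt_n(\Cc)\\
@VV{\cht}V @VV{\chr}V @VV{\ch^-}V @VV{\cht}V\\
HP_{n+1}(\Cc)@>{S}>>HC_{n-1}(\Cc)@>{B}>>HC^-_n(\Cc)@>{I}>>HP_n(\Cc)\ .
\end{CD}
\end{equation}
We scale the Chern characters so that the image of $\ch^-$ in Hochschild homology is the Dennis trace $\Dt$. The latter sends a unit $g$ to $g^{-1}\otimes g$, and products in $K$-theory to shuffle products \cite{Mc}.

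Let $p\ge1$. A continuous $(p+1)$-summable Fredholm module $\Ec$ of parity $p$ over $\Cc$ has a character $\tau\in HC^p(\Cc)$ \cite{C0}. We normalize $\tau$ so that its value on the Chern character of an idempotent or invertible matrix is the index. The following facts are due to Connes and Karoubi \cite{CK}. The module and its character are pulled back from a universal Banach algebra $\Mc_p$ by a continuous homomorphism $\Cc\to\Mc_p$. One has $\Kt_{p+1}(\Mc_p)=0$, and the index is an isomorphism $\Ind:\Kt_{p+2}(\Mc_p)\to\zz$. There is a constant $\gamma_p\ne0$ such that
\begin{equation}\label{ind}
\gamma_p\langle\tau,\chr(\iota\xi)\rangle=\Ind\xi\ ,\qquad \xi\in\Kt_{p+2}\ .
\end{equation}
Hence the formula
\begin{equation}\label{delta}
\delta(\partial r)=\gamma_p\langle\tau,\chr(r)\rangle\bmod\zz\ ,\qquad r\in\Kr_{p+1}\ ,
\end{equation}
defines a homomorphism on all of $K_{p+1}(\Mc_p)$. Its pull-back $\delta_\Ec:K_{p+1}(\Cc)\to\cc/\zz$ is the {\it multiplicative character}. By naturality, (\ref{ind}) and (\ref{delta}) also hold over $\Cc$.

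Now let $\Ac$ and $\Bc$ be Fr\'echet algebras. Write the cyclic differential as $b+uB$, with $u$ of degree $-2$. The shuffle and cyclic shuffle products combine into a $u$-linear chain map $\mathrm{sh}+u\,\mathrm{sh}'$ (\cite{HJ}, \cite[\S4.3]{L}), which induces
$$
\times:HC^-_m(\Ac)\otimes HC_{k-1}(\Bc)\to HC_{m+k-1}(\Ac\hotimes\Bc)\ .
$$
Since this chain map is $u$-linear and equals $\mathrm{sh}$ modulo $u$, it is compatible with Connes' exact sequence. In particular
\begin{equation}\label{Bprod}
B(\ch^-(x)\times v)=\pm\Dt(x)\times Bv\quad\text{in }HH_{m+k}(\Ac\hotimes\Bc)\ .
\end{equation}
Finally let $\gg$ be $\Bc$ with the commutator bracket. Antisymmetrization into Connes' complex of cyclic coinvariants,
\begin{equation}\label{lambda}
\lambda(X_1\wedge\dots\wedge X_k)=\frac{\epsilon_k}{k}\sum_{\alpha\in S_k}\sgn(\alpha)\,X_{\alpha(1)}\otimes\dots\otimes X_{\alpha(k)}\ ,
\end{equation}
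induces a map $\lambda:H_k(\gg)\to HC_{k-1}(\Bc)$ \cite{LQ}. The sign $\epsilon_k=(-1)^{(k-1)(k-2)/2}$ is chosen to fit the BRS conventions.

\begin{definition}\label{dpair}
Let $\Ec$ be a $(p+1)$-summable Fredholm module of parity $p$ over $\Ac\hotimes\Bc$, and let $m,k\ge1$ with $m+k=p+1$. For $x\in K_m(\Ac)$, the class $\langle x,\Ec\rangle\in H^k(\gg)$ is given by
$$
\langle x,\Ec\rangle(y)=\langle\tau,\ch^-(x)\times\lambda(y)\rangle\ ,\qquad y\in H_k(\gg)\ .
$$
\end{definition}

Commuting units $g_1,\dots,g_k$ of $\Bc$ have a symbol $\{g_1,\dots,g_k\}\in K_k(\Bc)$, the product of their $K_1$-classes taken in a commutative subalgebra. The next proposition is close to the multiplicative properties of $\chr$ used by Kaad \cite{Kd} and by Deninger and Trieu \cite{DT}. We give a direct proof, valid for arbitrary $x$.

\begin{proposition}\label{plog}
For $x\in K_m(\Ac)$ and commuting $X_1,\dots,X_k\in\gg$,
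$$
\delta_\Ec\big(x\cup\{e^{X_1},\dots,e^{X_k}\}\big)=\pm\gamma_p\,\langle x,\Ec\rangle(X_1\wedge\dots\wedge X_k)\bmod\zz\ .
$$
\end{proposition}
\Proof Let $\Cc'=\cinf([0,1],\Ac\hotimes\Bc)$ and $Y_i=tX_i\in\cinf([0,1],\Bc)$. Put
\begin{align*}
z&=x\cup\{e^{Y_1},\dots,e^{Y_k}\}\in K_{p+1}(\Cc')\ ,\\
\zeta&=\ch^-(x)\times\lambda(Y_1\wedge\dots\wedge Y_k)\in HC_p(\Cc')\ .
\end{align*}
Both vanish under the evaluation $\ev_0$. By homotopy invariance $c(z)=0$, so $z=\partial r$. Subtracting from $r$ the constant family $\ev_0r$, we may assume $\ev_0r=0$.

In the normalized Hochschild complex of the closed commutative algebra generated by the $Y_i$, one has
$$
1\otimes Y_i-e^{-Y_i}\otimes e^{Y_i}=b\int_0^1e^{-sY_i}\otimes Y_i\otimes e^{sY_i}\,ds\ .
$$
The Dennis trace of the symbol is therefore the shuffle product of the $1\otimes Y_i$:
\begin{equation}\label{Dsymb}
\Dt\{e^{Y_1},\dots,e^{Y_k}\}=\pm\sum_{\alpha}\sgn(\alpha)\,1\otimes Y_{\alpha(1)}\otimes\dots\otimes Y_{\alpha(k)}\ .
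\end{equation}
This is $\pm B\lambda(Y_1\wedge\dots\wedge Y_k)$. By (\ref{diag}) and (\ref{Bprod}) we get $B\chr(r)=\Dt(z)=\pm B\zeta$ in $HH_{p+1}(\Cc')$.

We conclude with Connes' homotopy formula. The cochain
$$
\phi(a_0,\dots,a_{p+1})=\int_0^1\tau(\dot a_{p+1}a_0,a_1,\dots,a_p)\,dt
$$
is a Hochschild cocycle on $\Cc'$, because $d/dt$ is a derivation. Cyclicity of $\tau$ gives $B\phi=\pm(\ev_1^*\tau-\ev_0^*\tau)$. Evaluating $\phi$ on the equality $B\chr(r)=\pm B\zeta$ yields $\langle\tau,\chr(\ev_1r)\rangle=\pm\langle\tau,\ev_1\zeta\rangle$. Now apply (\ref{delta}). \cqfd

\section{Smooth functions}\label{ssmooth}

We now determine which topological classes come from the algebraic $K$-theory of a manifold. The rational part is handled by pushing Bott elements forward along framed immersions, and the torsion by rigidity.

Let $M$ be a closed manifold of dimension $p\ge1$, and $\Ac=\cinf(M)$. On chains over a matrix algebra $M_N(\Ac)$, the map
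$$
\mu(a_0\otimes\dots\otimes a_n)=\frac1{n!}\Tr(a_0\,da_1\cdots da_n)
$$
satisfies $\mu b=0$ and $\mu B=d\mu$. By Connes' theorem \cite{C0} and Morita invariance it induces isomorphisms
\begin{equation}\label{hkr}
\begin{aligned}
HC_n&\cong\Omega^n(M)/d\Omega^{n-1}(M)\oplus H^{n-2}(M)\oplus H^{n-4}(M)\oplus\dots\ ,\\
HC^-_n&\cong Z^n(M)\oplus H^{n+2}(M)\oplus H^{n+4}(M)\oplus\dots\ ,
\end{aligned}
\end{equation}
and $HP_n\cong\bigoplus_jH^{n+2j}(M)$, where $Z^n$ denotes closed forms. We have $\Kt_n(\Ac)=K^{-n}(M)$, and $\cht$ is the usual Chern character $\ch$ up to non-zero factors in each degree.

The following lemma is known. For the algebra $C(M)$ of continuous functions it is the theorem of Fischer \cite{F} and Prasolov \cite{Pr}, and Rosenberg \cite{R} observed that it carries over to smooth functions. For completeness we deduce the smooth case from the continuous one.

\begin{lemma}\label{lfin}
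For $i\ge2$ and $\ell\ge1$, the map $c:K_i(\Ac;\zz/\ell)\to K^{-i}(M;\zz/\ell)$ is an isomorphism. The same holds with coefficients $\qq/\zz$.
\end{lemma}
\Proof For $Z\subset M$ compact, let $\Ac_Z=\Ac/\cinf_c(M\setminus Z)$ and $C_Z=C(M)/C_c(M\setminus Z)$ be the rings of germs along $Z$. Let $h_i(Z)$ be the mod $\ell$ homotopy groups of the cofibre of the map induced by $\Ac_Z\to C_Z$ on non-connective $K$-theory spectra. By the Fischer-Prasolov theorem it suffices to show $h_i(M)=0$ for $i\ge2$. We use three properties of $h$.

First, $h$ has Mayer-Vietoris sequences. Indeed, by partitions of unity, the rings of germs along $Z\cup Z'$, $Z$, $Z'$ and $Z\cap Z'$ form a Milnor square whose ideal has local units. Such $\qq$-algebras are $H$-unital, so they satisfy excision in $K$-theory \cite{SW}.

Second, $h_i(\bigcap Z_n)=\varinjlim h_i(Z_n)$ for a decreasing sequence, since $K$-theory commutes with filtered colimits.

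Third, $h_i$ vanishes on a point for $i\ge2$. Both rings of germs at a point are local with residue field $\cc$. They are henselian, because a simple root of a polynomial depends holomorphically on the coefficients. By Gabber's rigidity theorem \cite{Ga}, both have the same mod $\ell$ $K$-groups as $\cc$ in degrees $\ge1$.

Embed $M$ in a euclidean space. We show by induction on $j$ that $h_i(Z)=0$ for all $i\ge2$ whenever the coordinates $x_{j+1},x_{j+2},\dots$ are constant on $Z$. The case $j=0$ is the third property. For $j>0$, cut $Z$ into two closed pieces $Z^\pm$ by a hyperplane $x_j=a$. Since $h_{i+1}(Z^+\cap Z^-)=0$, a non-zero class in $h_i(Z)$ stays non-zero on one piece. Repeated bisection gives a decreasing sequence of compact sets on which the class stays non-zero, with $x_j$ constant on the intersection. This contradicts the second property and the induction hypothesis. The statement for $\qq/\zz$ follows by taking the colimit over $\ell$. \cqfd

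\begin{lemma}\label{lrat}
Let $m\ge1$ and $n=m+2j$ with $j\ge0$. Every class in $H^n(M;\qq)$ has a non-zero integral multiple of the form $\ch(c(x))$, with $x\in K_m(\Ac)$.
\end{lemma}
\Proof The algebras $\cinf_c(\rr^i)$ and their algebraic tensor products have local units. By excision \cite{SW}, the external product on their unitalizations restricts to a product $K_a(J)\otimes K_{a'}(J')\to K_{a+a'}(J\otimes J')$. A unit of winding number one defines a class in $K_1(\cinf_c(\rr))$, and the Bott projector defines a class in $K_0(\cinf_c(\rr^2))$. Multiply $m$ copies of the former and $j$ copies of the latter, and identify $\rr^n$ with its open unit ball $U$. Since $c$ is multiplicative, we obtain $x_0\in K_m(\cinf_c(U))$ whose topological class generates $\Kt_m(C_0(U))\cong\zz$. Its Chern character is a generator $\eta$ of $H^n_c(U;\zz)$.

By Serre's theorem, a non-zero multiple of the given cohomology class comes from stable cohomotopy. As $n\ge1$, every stable cohomotopy class of degree $n$ is represented by an immersion of a closed manifold $Z$ in $M$ with trivialized normal bundle of rank $n$ \cite{KS}. A tubular neighbourhood is a local diffeomorphism $\pi:Z\times\rr^n\to M$. The corresponding cohomology class is $\pm\pi_*\mathrm{pr}^*\eta$, where $\mathrm{pr}$ is the projection to $\rr^n$ and $\pi_*$ sums over the fibres.

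Choose real functions $v_1,\dots,v_N\in\cinf_c(Z\times\rr^n)$ such that $\pi$ is injective on each support and $\sum v_i^2=1$ near $Z\times\overline U$. The column vectors $v(w)=(v_i(w))$ have norm one near $Z\times\overline U$, and $v(w)\perp v(w')$ for distinct points of a fibre of $\pi$. Hence
$$
\theta(f)(q)=\sum_{w\in\pi^{-1}(q)}f(\mathrm{pr}\,w)\,v(w)v(w)^T
$$
defines a homomorphism $\theta:\cinf_c(U)\to M_N(\Ac)$, which extends to the $C^*$-completions. Put $x=\theta_*x_0\in K_m(\Ac)$.

It remains to compute $\ch(c(x))$. Represent $c(x_0)$ by a smooth projector $e$ on $S^m\times\rr^n$, equal to a constant $e_0$ outside a compact subset of $S^m\times U$. Then $c(x)$ is represented on $S^m\times M$, relative to $e_0\otimes1$, by
$$
e'=e_0\otimes1+\sum_w\big(e(\cdot,\mathrm{pr}\,w)-e_0\big)\otimes v(w)v(w)^T\ .
$$
There is a unitary connection $\nabla$ on $M\times\cc^N$ with $(\pi^*\nabla)v=0$ on $Z\times\overline U$. Indeed, locally on $M$ this asks that finitely many orthonormal sections be parallel, and the condition is preserved when connections are patched by a partition of unity.

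Compress $\nabla$ by $e'$ and by $e_0\otimes1$. Locally both connections split along the flat lines $\cc v(w)$ and their orthogonal complement, and they agree on the complement. The difference of their Chern character forms is thus the sum over $w$ of the differences for $e$ and $e_0$. Integration over $S^m$ gives $\ch(c(x))=\pi_*\mathrm{pr}^*\eta$. \cqfd

\begin{theorem}\label{tK}
Let $M$ be a closed manifold of dimension $p\ge1$, $\Ac=\cinf(M)$ and $m\ge1$.

\noindent i) A class $\xi\in K^{-m}(M)$ lies in the image of $c:K_m(\Ac)\to K^{-m}(M)$ if and only if $\ch(\xi)$ vanishes in degrees $<m$.

\noindent ii) The image of $\Ka_m(\Ac)$ under $\ch^-$ is the space of exact $m$-forms. The image of $K_m(\Ac)$ is $I^{-1}(\cht K^{-m}(M))$, and it spans $HC^-_m(\Ac)$ over $\cc$.

\noindent iii) If $m>p$, then $K_m(\Ac)$ is the sum of $\Ka_m(\Ac)$ and the torsion subgroup of $K_m(\Ac)$. The latter is isomorphic to $K^{-m-1}(M;\qq/\zz)$.
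\end{theorem}
\Proof We first note that {\it every torsion class of $K^{-m}(M)$ is the image of a torsion class of $K_m(\Ac)$}. Indeed it is the Bockstein of an element of $K^{-m-1}(M;\zz/\ell)$, which lifts by lemma \ref{lfin}.

i) The condition is necessary by the right square of (\ref{diag}) and by (\ref{hkr}). For $m=1$ the map $c$ is onto, so let $m\ge2$ and let $\xi$ satisfy the condition. Since $\ch$ is rationally injective, lemma \ref{lrat} gives $\ell\xi=c(x)$ for some $\ell\ge1$ and some $x$. The reduction of $x$ in $K_m(\Ac;\zz/\ell)$ is killed by $c$, so it vanishes by lemma \ref{lfin}. Thus $x=\ell x'$. Then $\xi-c(x')$ is torsion, and so lies in the image of $c$.

ii) The kernel of $I$ is the space of exact $m$-forms, and it contains $\ch^-(\Ka_m(\Ac))$. An embedding of $M$ in euclidean space shows that every exact $m$-form is a finite sum of forms $df_1\cdots df_m$. By the computation (\ref{Dsymb}), such a form is $\pm\ch^-$ of the topologically trivial class $\{e^{f_1},\dots,e^{f_m}\}$. This proves the first assertion.

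If $I(\zeta)=\cht(\xi)$, then $\xi=c(x)$ by i), and $\zeta-\ch^-(x)\in\ker I$. Hence $\zeta$ is in the image of $\ch^-$. The reverse inclusion follows from (\ref{diag}), and the spanning property from lemma \ref{lrat}.

iii) For $m>p$ the image of $c$ is torsion by i), so our first observation gives the decomposition. In the exact sequence
$$
K_{m+1}(\Ac)\otimes\qq\to K_{m+1}(\Ac;\qq/\zz)\to K_m(\Ac)\to K_m(\Ac)\otimes\qq\ ,
$$
the second group is $K^{-m-1}(M;\qq/\zz)$ by lemma \ref{lfin}. The first arrow then factors through $c\otimes\qq$, which is zero. \cqfd

\begin{example}\label{elens}\textup{For a lens space $M=S^3/(\zz/\ell)$ one has $K^{-4}(M)=\zz\oplus\zz/\ell$. Hence $K_4(\Ac)/\Ka_4(\Ac)\cong\zz/\ell$, and topologically non-trivial classes do exist above the dimension.}
\end{example}

\section{BRS cohomology}\label{sBRS}

We now compute the pairing of definition \ref{dpair} for a twisted Dirac operator. The index theorem determines $\tau$, and the BRS cocycles turn out to be the components of the Loday-Quillen map.

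Let $M$ be a closed riemannian spin manifold of dimension $p$, and $E$ a hermitian bundle of positive rank with connection $A$ and curvature $F$. Put $\Ac=\cinf(M)$ and $\Bc=\cinf(M,\End E)$. The Lie algebra $\gg$ of $\Bc$ is the complexified Lie algebra of the unitary gauge group. The case of a smaller structure group, allowed in \cite{P1}, follows by pulling back cochains.

The commutators of $\Bc$ with the phase of the Dirac operator $D_A$ are pseudodifferential of order $-1$. So $D_A$ defines a $(p+1)$-summable Fredholm module $\Ec$ of parity $p$ over $\Bc$, and hence over $\Ac\hotimes\Bc$ through the multiplication map. Choose a trivialization $E\oplus E'\cong M\times\cc^N$. The resulting inclusion $\Bc\subset M_N(\Ac)$ is a Morita equivalence, and through it we apply $\mu$ and (\ref{hkr}) to $\Bc$.

Following \cite[\S6]{P1}, consider cochains of $\gg$ with values in differential forms. The product of a cochain of ghost number $k$ with a cochain of form degree $n$ is $(-1)^{kn}$ times their shuffle product. The ghost is the one-cochain $\omega(X)=X$, and $sA=-d\omega-[A,\omega]$. The covariant transgression of $\Tr\exp$ is
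\begin{equation}\label{Q}
Q=\int_0^1dt\,\Tr\Big(\omega\exp\big(F+(1-t)sA+(t^2-t)\omega^2\big)\Big)\ .
\end{equation}
Let $Q^{n,k}$ be its component of form degree $n$ and ghost number $k$. For $n\le k-1$ it is a cocycle for the Lie algebra coboundary $s$ modulo $d$, and its class does not depend on $A$ \cite[Proposition 6.2]{P1}. Thus for $y\in H_k(\gg)$ the form $Q^{n,k}(y)$ is well defined and independent of $A$, modulo exact forms.

We write $\hat A(M)=\det^{1/2}\big((R/2)/\sinh(R/2)\big)$, where $R$ is the Riemann curvature.

\begin{lemma}\label{ltau}
There is a constant $\kappa_p=\pm(2\pi i)^{-\lceil p/2\rceil}$ such that
$$
\langle\tau,\zeta\rangle=\kappa_p\int_M\hat A(M)\wedge\mu(\zeta)\qquad\forall\zeta\in HC_p(\Bc)\ .
$$
\end{lemma}
\Proof Since $p=\dim M$, we have $HC_p(\Bc)=H^p(M)\oplus H^{p-2}(M)\oplus\dots$. This space is spanned by the Chern characters of idempotent matrices over $\Bc$ if $p$ is even, and of invertible matrices if $p$ is odd. On these classes the left side is the index of a twisted Dirac operator, respectively of a Toeplitz operator. The formula is then the Atiyah-Singer theorem, in the normalizations of \cite{BGV} and \cite{Ge}. \cqfd

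The link between Chern-Simons forms and the periodicity operator goes back to Quillen \cite{Q}. We need the following precise form of it.

\begin{lemma}\label{lLQ}
For $y\in H_k(\gg)$, one has $\mu(\lambda(y))=\sum_{j\ge0}(-1)^jQ^{k-1-2j,k}(y)$ modulo exact forms. In particular $Q^{k-1-2j,k}(y)$ is closed for $j>0$.
\end{lemma}
\Proof The cochain $Q$ of a direct sum connection on $E\oplus E'$ restricts on $\gg$ to that of $E$. By independence of the connection, we may therefore assume $\Bc=M_N(\Ac)$ and $A=0$.

Fix $j$ and put $n=k-1-2j$. Consider all ways of cutting a string $(a_1,\dots,a_{k-1})$ into $n$ single letters and $j$ pairs of consecutive letters. Replace each single letter $a_i$ by $da_i$ and each pair by its product, and multiply in order. Let $W(a_1,\dots,a_{k-1})$ be the sum of the resulting $n$-forms, and set
$$
V(X_1\wedge\dots\wedge X_k)=\sum_{\alpha\in S_k}\sgn(\alpha)\Tr\big(X_{\alpha(1)}W(X_{\alpha(2)},\dots,X_{\alpha(k)})\big)\ .
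$$
We express both sides in terms of $V$.

For $A=0$ the exponent in (\ref{Q}) is $-(1-t)(d\omega+t\omega^2)$. Hence $Q^{n,k}$ is the sum of $\Tr(\omega\,w)$ over all words $w$ with $n$ letters $d\omega$ and $j$ letters $\omega^2$, with the common coefficient
$$
\frac{(-1)^{n+j}}{(n+j)!}\int_0^1(1-t)^{n+j}t^j\,dt=(-1)^{n+j}\frac{j!}{k!}\ .
$$
The number of ghosts to the left of the $i$-th letter $d\omega$ has the parity of $i$. So evaluation on $X_1\wedge\dots\wedge X_k$ produces the sign $(-1)^{n(n+1)/2}$. Since $(-1)^{n+j+n(n+1)/2}=\epsilon_k$, we find
\begin{equation}\label{QV}
Q^{n,k}=\epsilon_k\frac{j!}{k!}\,V\ .
\end{equation}

Now let $z$ be a closed form of degree $p-n$, and consider the cyclic cocycle
$$
T(a_0,\dots,a_n)=\int_Mz\wedge\Tr(a_0\,da_1\cdots da_n)\ .
$$
For $\zeta\in HC_{k-1}(\Bc)$ one has $\int_Mz\wedge\mu(\zeta)=\langle T,S^j\zeta\rangle/n!$, where $S$ is the shift of the $(b,B)$-complex. Let $\nu$ be the cyclic two-cocycle on the algebra $\cc e$, $e^2=e$, with $\nu(e,e,e)=1$. By \cite[III.1]{C1}, the transpose of $S$ on cyclic cocycles of degree $r$ is the cup product
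$$
\varphi\mapsto-\frac{\varphi\#\nu}{(r+1)(r+2)}\ ,
$$
and $\nu^{\#j}(e,\dots,e)=j!$.

The cocycle $T\#\nu^{\#j}$ is computed by expanding
$$
(a_0\otimes e)\prod_{i=1}^{k-1}(da_i\otimes e+a_i\otimes de)
$$
and keeping the terms with $2j$ factors $de$. Since $e(de)^re=0$ for odd $r$, only the terms in which the $de$ come in consecutive pairs survive. Hence
$$
(T\#\nu^{\#j})(a_0,\dots,a_{k-1})=j!\int_Mz\wedge\Tr\big(a_0W(a_1,\dots,a_{k-1})\big)\ .
$$
With (\ref{lambda}) and (\ref{QV}), this gives
$$
\int_Mz\wedge\mu(\lambda(y))=\frac{(-1)^jj!}{(k-1)!}\,\frac{\epsilon_k}{k}\int_Mz\wedge V(y)=(-1)^j\int_Mz\wedge Q^{n,k}(y)\ .
$$
Finally, an $n$-form that pairs to zero with every closed $z$ is closed by Stokes' theorem, and then exact by Poincar\'e duality. \cqfd

\begin{theorem}\label{tBRS}
Let $M$ be a closed riemannian spin manifold of dimension $p$, $\Ac=\cinf(M)$, $E$ a hermitian bundle with connection, $\gg=\cinf(M,\End E)$, and $\Ec$ the Fredholm module of the twisted Dirac operator. Let $m,k\ge1$ with $m+k=p+1$.

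\noindent i) For every $x\in K_m(\Ac)$ one has, in $H^k(\gg)$,
$$
\langle x,\Ec\rangle=\kappa_p\sum_{j\ge0}(-1)^j\int_M\hat A(M)\wedge\ch^-(x)\wedge Q^{k-1-2j,k}\ ,
$$
where $\ch^-(x)$ is represented by closed forms through (\ref{hkr}). This class is independent of the metric and of the connection.

\noindent ii) For $x\in\Ka_m(\Ac)$ it reduces to $\kappa_p\int_M\ch^-(x)\wedge Q^{k-1,k}$. This is the pairing of \cite[Theorem 6.6]{P1}, up to a non-zero normalization constant.

\noindent iii) A class $y\in H_k(\gg)$ is annihilated by $\langle x,\Ec\rangle$ for all $x\in K_m(\Ac)$ if and only if all the forms $Q^{k-1-2j,k}(y)$, $j\ge0$, are exact. It is annihilated for all $x\in\Ka_m(\Ac)$ if and only if the single form $Q^{k-1,k}(y)$ is closed.
\end{theorem}
\Proof i) Let $a$ be a Hochschild chain over $\Ac$ and $v$ one over $M_N(\Ac)$. Scalar forms are graded central, so $\mu(\mathrm{sh}(a,v))=\mu(a)\wedge\mu(v)$. Each term of $\mathrm{sh}'(a,v)$ consists of $1$ followed by a shuffle of a cyclic permutation of $a$ with a cyclic permutation of $v$. By the trace property, $\mu(\mathrm{sh}'(a,v))$ is therefore a multiple of $d\mu(a)\wedge d\mu(v)$, with a coefficient depending only on the degrees.

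If $a$ is a component of a negative cyclic cycle, then $Ba$ is a $b$-boundary, so $d\mu(a)=0$. It follows that
$$
\mu(\ch^-(x)\times\lambda(y))=\mu(\ch^-(x))\wedge\mu(\lambda(y))\ .
$$
Lemmas \ref{ltau} and \ref{lLQ} now give the formula. A change of connection changes each $Q^{k-1-2j,k}(y)$ by an exact form. A change of metric changes the components of $\hat A(M)$ of positive degree by exact forms, and these components only meet the closed forms $Q^{k-1-2j,k}(y)$ with $j>0$. Neither change affects the integral.

ii) Here $\ch^-(x)$ is an exact $m$-form, so the terms $j>0$ vanish by Stokes' theorem. In the term $j=0$, only the constant part of $\hat A(M)$ contributes, since $m+k-1=p$.

iii) By theorem \ref{tK} ii), the classes $\ch^-(x)$ span $Z^m(M)\oplus H^{m+2}(M)\oplus\dots$. Multiplication by $\hat A(M)$ is a unipotent automorphism of this space. So $y$ is annihilated exactly when each $Q^{k-1-2j,k}(y)$ pairs to zero with all closed forms, that is, when each is exact. For $x\in\Ka_m(\Ac)$ the form $\ch^-(x)$ runs through all exact $m$-forms, and the last assertion follows from ii). \cqfd

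\begin{example}\textup{Let $E$ be trivial of rank $N$, with $A=0$, and let $k=2j+1\ge3$. On the subalgebra $\mathfrak{gl}_N(\cc)\subset\gg$ of constant matrices one has $d\omega=0$. So the right side of (\ref{old}) vanishes there, whatever $x$ is inserted, while theorem \ref{tBRS} gives
$$
\langle x,\Ec\rangle|_{\mathfrak{gl}_N(\cc)}=\kappa_p\,\frac{j!}{k!}\Big(\int_M\hat A(M)\wedge\ch^-(x)\Big)\Tr(\omega^k)\ .
$$
Take for $M$ the product of a K3 surface and a circle, and for $x\in K_1(\Ac)$ the class of the circle coordinate $g$. Then $k=5$ and $\ch^-(x)=g^{-1}dg$. The $\hat A$-genus of a K3 surface is $2$, and $\Tr(\omega^5)$ is non-zero in $H^5(\mathfrak{gl}_N(\cc))$ for $N\ge3$. Thus $\langle x,\Ec\rangle$ lies outside the span of the classes (\ref{old}), and it is the $\hat A$-genus that detects it.}
\end{example}

\section{Multiplicative character}\label{smult}

By proposition \ref{plog}, the BRS formula computes $\delta_\Ec$ on products of an arbitrary $x$ with exponentials of commuting elements of $\gg$. We now compute $\delta_\Ec$ on all classes. Theorem \ref{tK} iii) reduces the problem to relative classes and torsion classes, and on torsion classes $\delta_\Ec$ is an index with finite coefficients.

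In this section $M$ is any closed manifold of dimension $p\ge1$, and $\Bc=\cinf(M,\End E)$ for a bundle $E$ of positive rank. The case $\Bc=\Ac$ is included. By Morita invariance the results of section \ref{ssmooth} apply to $\Bc$.

We define homotopy groups with coefficients $\zz/\ell$ in degree $p+2$ as maps out of the Moore spectrum $P_\ell$ in the exact triangle
\begin{equation}\label{moore}
S^{p+1}\longrightarrow P_\ell\longrightarrow S^{p+2}\stackrel{\ell}{\longrightarrow}S^{p+2}\ .
\end{equation}
The first arrow induces the Bockstein $\beta$ and the second induces reduction mod $\ell$. We embed $\zz/\ell$ in $\qq/\zz\subset\cc/\zz$ by $1\mapsto1/\ell$. Square brackets denote the change of coefficients from $\qq$ to $\qq/\zz$, or from $\cc$ to $\cc/\zz$.

\begin{lemma}\label{ltri}
Let $\Cc$ be a Fr\'echet algebra, $w\in K_{p+2}(\Cc;\qq/\zz)$ and $r\in\Kr_{p+1}(\Cc)$, with $\beta w=\partial r$. Then there are $\ell\ge1$ and $\xi\in\Kt_{p+2}(\Cc)$ such that $\iota\xi=\ell r$ and $c(w)=[\xi/\ell]$.
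\end{lemma}
\Proof Represent $w$ by a map out of some $P_\ell$. By hypothesis, $r$ and $w$ form a commutative square from the first arrow of (\ref{moore}) to the first arrow of the triangle of spectra $\Kr\to K\to\Kt\to\Sigma\Kr$. Complete it to a morphism of triangles by a map $\xi:S^{p+2}\to\Kt$. The two other squares are the required identities. \cqfd

Since $HC_p(\Bc)=H^p(M)\oplus H^{p-2}(M)\oplus\dots$, the map $\chr\circ\iota=S\circ\cht$ extends to an isomorphism $K^{-p-2}(M)\otimes\cc\to HC_p(\Bc)$. Composing $\chr$ with its inverse, we get
$$
\varrho:\Kr_{p+1}(\Bc)\to K^{-p-2}(M)\otimes\cc\ ,\qquad\varrho(\iota\xi)=\xi\otimes1\ .
$$

\begin{proposition}\label{preg}
There is a unique homomorphism $\sigma:K_{p+1}(\Bc)\to K^{-p-2}(M;\cc/\zz)$ such that
$$
\sigma(\partial r)=[\varrho(r)]\ ,\qquad\sigma(\beta w)=c(w)
$$
for all $r\in\Kr_{p+1}(\Bc)$ and $w\in K_{p+2}(\Bc;\qq/\zz)$.
\end{proposition}
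\Proof By theorem \ref{tK} iii), every class has the form $\partial r-\beta w$. So we only have to check that $\partial r=\beta w$ implies $[\varrho(r)]=c(w)$. With $\xi$ and $\ell$ as in lemma \ref{ltri}, we have $\varrho(r)=\xi/\ell$ and $c(w)=[\xi/\ell]$. \cqfd

Let $\Ec$ be a $(p+1)$-summable Fredholm module of parity $p$ over $\Bc$. Its classifying homomorphism induces a map
$$
\langle\,\cdot\,,[\Ec]\rangle:K^{-p-2}(M;\cc/\zz)=\Kt_{p+2}(\Bc;\cc/\zz)\to\Kt_{p+2}(\Mc_p;\cc/\zz)=\cc/\zz\ .
$$
For a Dirac operator this is the usual pairing with its $K$-homology class. Indeed, on families parametrized by a finite complex, in particular by a Moore space, the classifying homomorphism induces the index of the twisted family, which is the slant product with that class.

\begin{theorem}\label{tmult}
Let $M$ be a closed manifold of dimension $p\ge1$, and $\Ec$ any $(p+1)$-summable Fredholm module of parity $p$ over $\Bc=\cinf(M,\End E)$. Then
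$$
\delta_\Ec(z)=\langle\sigma(z),[\Ec]\rangle\qquad\forall z\in K_{p+1}(\Bc)\ .
$$
\end{theorem}
\Proof By theorem \ref{tK} iii) it suffices to treat $z=\partial r$ and $z=\beta w$.

Let $z=\partial r$. By definition, $\chr(r)$ is the image of $\varrho(r)$ under the linear extension of $\chr\circ\iota$. So (\ref{ind}) gives $\gamma_p\langle\tau,\chr(r)\rangle=(\Ind\otimes\cc)(\varrho(r))$. Reducing modulo $\zz$ and using (\ref{delta}) proves the formula.

Let $z=\beta w$, and let $w'$ be the image of $w$ over $\Mc_p$. Since $\Kt_{p+1}(\Mc_p)=0$, we can write $\beta w'=\partial r'$. Lemma \ref{ltri} provides $\xi\in\Kt_{p+2}(\Mc_p)$ with $\iota\xi=\ell r'$ and $c(w')=[\xi/\ell]$. By (\ref{ind}) and (\ref{delta}),
$$
\delta_\Ec(z)=\gamma_p\langle\tau,\chr(r')\rangle=\frac{\Ind\xi}{\ell}\bmod\zz\ .
$$
By naturality of $c$, the number $\langle\sigma(z),[\Ec]\rangle=\langle c(w),[\Ec]\rangle$ is the index of $c(w')$, which has the same value. \cqfd

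The theorem applies in particular to $z=x\cup\{g_1,\dots,g_k\}$, where $x\in K_m(\Ac)$ is arbitrary and the commuting gauge transformations $g_i$ need not be connected to the identity.

We end with Bunke's conjecture. His regulator
$$
\sigma^B:K_{p+1}(\Ac)\to\mathbf{ku}\cc/\zz^{-p-2}(M)=K^{-p-2}(M;\cc/\zz)
$$
is defined by differential cohomology. We use two facts from \cite{Bu}.

\smallskip\noindent a) The construction \cite[\S2]{Bu}. A map of spectra from the algebraic $K$-theory of $\Ac$ to the differential $K$-theory $\widehat{\mathbf{ku}}(M)$ lifts the comparison map $c$. The inclusion of the flat part $\Sigma^{-1}(\mathbf{ku}\cc/\zz)^M\to\widehat{\mathbf{ku}}(M)$ lifts the Bockstein, and is an isomorphism on $\pi_i$ for $i>p$. Then $\sigma^B$ is the resulting map on $\pi_{p+1}$.

\smallskip\noindent b) The index theorem \cite[\S1]{Bu}. The formula of the corollary below holds for $z\in\Ka_{p+1}(\Ac)$.

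\begin{corollary}[Bunke's conjecture]\label{cB}
Let $D$ be a generalized Dirac operator on a closed manifold $M$ of odd dimension $p$. With the conventions of \cite{Bu},
$$
\delta_D(z)=\langle\sigma^B(z),[D]\rangle\qquad\forall z\in K_{p+1}(\cinf(M))\ .
$$
\end{corollary}
\Proof By b) and theorem \ref{tK} iii) we may assume $z=\beta w$. By a), on the $p$-connected cover of the $K$-theory spectrum, $c$ factors as a map $f$ to $\Sigma^{-1}(\mathbf{ku}\cc/\zz)^M$ followed by the Bockstein, and $\sigma^B=\pi_{p+1}(f)$. The class $w$ lifts to this cover. Writing $SG$ for the Moore spectrum of a group $G$, we obtain
$$
f(w)\in\pi_{p+3}\big(\mathbf{ku}^M\wedge S(\cc/\zz)\wedge S(\qq/\zz)\big)\ .
$$
Up to sign, its two Bocksteins are $c(w)$ and $\sigma^B(\beta w)$.

After the inclusion $\qq/\zz\subset\cc/\zz$, both Bocksteins are induced by maps $S(\cc/\zz)\wedge S(\qq/\zz)\to\Sigma S(\cc/\zz)$. The homology of the source is that of the complex $\zz\to\cc\oplus\qq\to\cc$. It is concentrated in degree one, with cycles $(a,-a)$ for $a\in\qq$. The two maps induce the two projections, so they agree on homology up to sign. Since $\cc/\zz$ is divisible, $\pi_1S(\cc/\zz)=0$, and a map from a Moore spectrum to $S(\cc/\zz)$ is determined by its effect on homology. Hence $\sigma^B(\beta w)=\pm c(w)$.

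Theorem \ref{tmult} now gives $\delta_D(z)=\epsilon\langle\sigma^B(z),[D]\rangle$ on all torsion classes, with a sign $\epsilon$ depending only on $p$ and the conventions. To find it, take the spin Dirac operator on $S^p$. Since $K^{-p-1}(S^p)$ is torsion free, all torsion classes lie in $\Ka_{p+1}$, and b) applies to them. The index map $K^{-p-2}(S^p)\to\zz$ is onto, so by lemma \ref{lfin} and theorem \ref{tmult} the character $\delta_D$ takes every value in $\qq/\zz$ on these classes. Hence $\epsilon=1$. \cqfd

By theorem \ref{tK}, the corollary goes beyond b) exactly when $K^0(M)$ has torsion, as for the lens spaces of example \ref{elens}.

\end{document}
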